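\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}\,}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\cn}[1]{\lVert #1\rVert_{\mathrm{cell}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\poly}{poly}

\title{Sample-Optimal Density Estimation\\ with the Optimal Approximation Factor in $O(n\log n)$ Time}
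\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm for agnostically learning piecewise polynomial densities that has the optimal approximation factor, the optimal sample complexity, and the running time of sorting.
Suppose that a univariate density $f$ is within $L_1$-distance $\OPT$ of a $t$-piecewise degree-$d$ polynomial.
From $n=O(t(d+1)/\eps^2)$ samples and in time $O(n\log n)$, the algorithm finds a density that, with probability $9/10$, is within $2\cdot\OPT+\eps$ of $f$. All hidden constants are absolute.
Acharya, Diakonikolas, Li, and Schmidt obtained the factor $3+\gamma$, and Hao, Jain, Orlitsky, and Ravindrakumar the factor $2+\gamma$. In both results the sample size grows as $\gamma\to0$ and the running time carries a factor $\poly(d)$.

The algorithm has three levels.
(i) An online procedure, analyzed by chaining, fixes the masses of the cells of a coarse partition.
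(ii) The shape inside the cells is built by merging intervals bottom-up.
(iii) Each merge calls an oracle that cancels most of the error accumulated so far. The oracle rests on a bound for the median level in an arrangement of curves.
\end{abstract}

\section{Introduction}

In density estimation, we observe independent samples from an unknown density $f$ and must output a density close to $f$.
This is possible only relative to some model, and an \emph{agnostic} learner is one whose error stays within a constant factor of the distance from $f$ to the model.
Such a learner is judged by three quantities: that factor, its sample size, and its running time.

For univariate distributions, piecewise polynomials are a particularly useful model, since they approximate log-concave densities, Gaussian mixtures, and many other families with few parameters~\cite{CDSS14,ADLS17}.
Previous learners for this model trade the three quantities against one another. We show that no trade-off is needed.

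\subsection{Our results and techniques}

\noindent\textbf{Preliminaries.}
Let the domain $I$ be a known bounded interval or the set $[N]$.
Let $\cP_{t,d}$ be the class of functions that equal a polynomial of degree at most $d$ on each part of some partition of $I$ into at most $t$ intervals.
We write $\OPT_{t,d}(f)=\inf_{g\in\cP_{t,d}}\|f-g\|_1$ and $k=t(d+1)$.
As in~\cite{ADLS17}, we work in the real-RAM model. Exponentials and uniform random numbers have unit cost.

\medskip
\noindent\textbf{Our Results.}
We prove the following.

\begin{theorem}[Main]\label{thm:main}
There is a randomized algorithm that, given $t\ge1$, $d\ge0$ and $\eps\in(0,1)$, draws $n=O(t(d+1)/\eps^2)$ samples from an arbitrary density $f$ on $I$, runs in time $O(n\log n)$, and outputs a density $h$ such that, with probability at least $9/10$,
\[
\|h-f\|_1\le 2\cdot\OPT_{t,d}(f)+\eps .
\]
The hypothesis $h$ is a histogram with $O(t(d+1)/\eps^{3/2})$ bins. All hidden constants are absolute.
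\end{theorem}

No factor below $2$ is possible with a sample size independent of the domain, except in the trivial case $(t,d)=(1,0)$~\cite{CDSS14b,HJOR22}.
The sample size is optimal even when $\OPT_{t,d}(f)=0$ (Appendix~\ref{app:lower}).

Table~\ref{tab} lists the earlier bounds.
The main theorem of Acharya, Diakonikolas, Li, and Schmidt~\cite{ADLS17} gives the factor $3+\gamma$.
The best previous efficient algorithm is TURF, due to Hao, Jain, Orlitsky, and Ravindrakumar~\cite{HJOR22}. It corrects the output of~\cite{ADLS17} on $O(k/\gamma)$ intervals and achieves $2+\gamma$. To obtain error $2\cdot\OPT+\eps$ from its analysis, one takes $\gamma=\eps$ and pays $k/\eps^3$ samples.
To our knowledge, the factor $2$ with $O(k/\eps^2)$ samples was not known even with unlimited computation.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Factor}&\textbf{Samples $n$}&\textbf{Time}&\textbf{Reference}\\\hline
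$O(1)$&$\Otilde(k/\eps^2)$&$\poly(k/\eps)$&\cite{CDSS14}\\
$3+\gamma$&$O_\gamma(k/\eps^2)$&$\Otilde(n\poly(d+1))$&\cite{ADLS17}\\
$2+\gamma$&$O_\gamma(k/\eps^2)$&$\Otilde(n\poly(d+1))$&\cite{HJOR22}\\
$2$&$O(k/\eps^3)$&$\Otilde(n\poly(d+1))$&\cite{HJOR22} with $\gamma=\eps$\\\hline
$2$&$O(k/\eps^2)$&$O(n\log n)$&Theorem~\ref{thm:main}\\\hline
\end{tabular}
\caption{Agnostic learners for $\cP_{t,d}$, where $k=t(d+1)$.}\label{tab}
\end{table}

The algorithm of~\cite{ADLS17} keeps two advantages. Its hypothesis has only $O(t)$ pieces, and it is practical, whereas our absolute constants are enormous.

\medskip
\noindent\textbf{Our Techniques.}
Let $g\in\cP_{t,d}$ be nearly closest to $f$. Following Bousquet, Kane, and Moran~\cite{BKM19}, we aim for $\|h-g\|_1\le\|f-g\|_1+\eps$ and finish with the triangle inequality.
Fix a partition of $I$ into cells. The distance from a function to $g$ is the sum of two terms. One compares the masses of the cells. The other, the \emph{defect}, comes from sign changes inside the cells. We treat them separately.

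For the masses, we predict $f$ online so that the residual is nearly uncorrelated with the sign pattern of every competitor.
A single cover of the competitors would lose a factor $\log(1/\eps)$ in the sample size.
We instead improve an existing estimate by a constant factor at a time. For this, the offset of a competitor from the estimate matters only up to a factor of two, and the rounded offsets can be chained without logarithmic loss.
At the finer scales of the chain we replace $g$ by a function with more pieces of lower degree. This keeps every net smaller than the sample.

For the defect, suppose that on each of $L$ adjacent intervals our estimate has excess error at most $w$ against every polynomial.
The trivial bound on their union is $Lw$. We show how to perturb the estimate so that the bound becomes $L^{1/2-\kappa}w$ for some $\kappa>0$.
By duality, this comes down to counting the intervals in which a random polynomial crosses the pointwise median of its distribution.
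Sampling noise grows like $L^{1/2}$, so repeated merging makes the excess from the defects negligible in comparison.

\subsection{Related work}

The minimum distance estimate of Yatracos achieves the factor $3$; see~\cite{DL01}.
For a \emph{finite} class of hypotheses, the factor $2$ was first achieved in~\cite{BKM19}, and with nearly optimal sample size in~\cite{BBEKM21}.
Kale, Shaeiri, and Talwar~\cite{KST26} and Aamand et al.~\cite{AACSSZ26} recently obtained the optimal sample size by running multiplicative weights against pointwise weighted quantiles. We use this device in Section~\ref{sec:oracle}, and Section~\ref{sec:coarse} shares their online viewpoint.
Applying these results to a cover of $\cP_{t,d}$ would cost a logarithmic factor in samples, and time exponential in $k$.

Section~\ref{sec:coarse} also draws on defensive forecasting~\cite{VTS05}, chaining in online learning~\cite{CL99,GG15}, and second-order weight updates~\cite{CMS07}.
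The median level bound is an adaptation of an argument of Chan~\cite{Chan05}. Lemma~\ref{lem:cut} is a variant of the generalized ham-sandwich cuts of~\cite{BHJ08,SZ08}.

\medskip
\noindent\textbf{Paper Structure.}
Section~\ref{sec:prelim} collects tools and discretizes the problem, and Section~\ref{sec:outline} states the guarantees of the three levels and derives Theorem~\ref{thm:main} from them.
Sections~\ref{sec:coarse}--\ref{sec:oracle} prove these guarantees, and Section~\ref{sec:apps} gives applications.
The domain is an interval until Appendix~\ref{app:discrete}, which treats $[N]$.

\section{Preliminaries}\label{sec:prelim}

We use the following standard results.

\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] \cite{BEHW89} Consider a class of Boolean functions of VC dimension at most $r$ and a target in the class. Draw $O((r\log(1/\alpha)+\log(1/\delta))/\alpha)$ random points. With probability $1-\delta$, every function in the class that agrees with the target on these points has error at most $\alpha$.
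\item[(b)] The membership patterns of points of $\R^r$ in $s\ge r$ given halfspaces form a class of VC dimension at most $r$. By Sauer's lemma there are at most $(es/r)^r$ patterns.
\item[(c)] \cite{Cla95,MSW96} A linear program with $r$ variables and $s$ constraints can be solved in expected time $s\cdot e^{O(\sqrt{r\log r})}$.
\item[(d)] \cite{Cha93} Fix $r$ and $\alpha>0$. Given $s$ hyperplanes in $\R^r$, in time $O(s)$ one can cover $\R^r$ by $O(1)$ closed, possibly unbounded simplices, such that the interior of each meets at most $\alpha s$ hyperplanes.
\end{enumerate}
\end{fact}

The next lemma trades degree for pieces. Its proof, by classical approximation theory, is in Appendix~\ref{app:degree}.

\begin{lemma}\label{lem:degree}
Let $g\in\cP_{t,d}$, let $1\le r\le d+1$ be an integer, and let $0<\delta<1$. There is a function $\tilde g$ with $O((k/r)\delta^{-1/r})$ polynomial pieces of degree less than $r$ such that $\|g-\tilde g\|_1\le\delta\|g\|_1$.
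\end{lemma}

\paragraph{Parameters.}
It suffices to achieve error $2\cdot\OPT+O(\eps)$.
Let $r'=2000$ and $r''=10^7$, and let the absolute constant $L$ be a large power of two.
After shrinking $\eps$ by a constant factor, we may assume that $\Lambda=\log_2(1/\eps)$ is a sufficiently large multiple of $500\log_2L$. Put
\[
m=\eps^{-3/2},\qquad M=\eps^{-1/250},\qquad \nu(K)=\Lambda\eps/\sqrt K .
\]
Then $m$, $M$ and $\sqrt M$ are powers of $L$. We also assume that
\begin{equation}\label{eq:smalld}
d+1\le c_0\Lambda
\end{equation}
for a small absolute constant $c_0\le1$, fixed in Section~\ref{sec:tests}. If this fails, apply Lemma~\ref{lem:degree} with $r=\lfloor c_0\Lambda\rfloor$ and $\delta=\eps$. It gives new values of $t$ and $d$ that satisfy~\eqref{eq:smalld}, while $k$ grows by a constant factor and $\OPT$ by $O(\eps)$.

Fix $g\in\cP_{t,d}$ with $\|f-g\|_1\le\OPT+\eps$, so that $\|g\|_1\le3$. By Lemma~\ref{lem:degree} there are functions $g'$ and $g''$ within $3\eps$ of $g$, of degrees less than $r'$ and $r''$, with $O(t\Lambda\eps^{-1/r'})$ and $O(t\Lambda\eps^{-1/r''})$ pieces respectively. (If $d$ is already small enough, take $g$ itself.) These functions appear only in the analysis.

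\paragraph{Blocks, cells and atoms.}
Draw $k/\eps^2-1$ samples and sort them. They cut $I$ into $k/\eps^2$ gaps, which we group into $t$ consecutive \emph{blocks} with equally many gaps.
Split each block recursively into $L$ intervals with equally many gaps, until it has $m$ parts.
This defines a tree for each block. Its \emph{layer $K$} is the layer with $K$ nodes. The nodes of layer $M$ are \emph{cells}, and those of layer $m$ are \emph{atoms}.

For a function $q$ and a node $J$ we write $q_J=t\int_Jq$, so that a block has mass about $1$. We identify $q$ with the vector $(q_x)$ indexed by the atoms $x$ of the current block. For any such vector let
\[
q_J=\sum_{x\subseteq J}q_x,\qquad \|q\|_J=\sum_{x\subseteq J}|q_x|,\qquad \cn{q}=\sum_{\text{cells }c}|q_c|,\qquad D_J(q)=\|q\|_J-|q_J| .
\]
The quantity $D_J(q)=2\min(\|q_+\|_J,\|q_-\|_J)$ is the \emph{defect} of $q$ on $J$.

Call a block \emph{good} if $|f_J-1/K|\le\nu(K)$ for every $K$ and every node $J$ in its layer $K$.
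The mass $\int_Jf$ is distributed as the $i$-th smallest of $k/\eps^2-1$ uniform variables, where $i=(d+1)/(\eps^2K)$. The allowed relative deviation is $\Lambda\eps\sqrt K\le1/2$, so by the Chernoff bound $J$ fails with probability $e^{-\Omega(\Lambda^2)}$. Hence each block is bad with probability at most $\eps^2$.

The algorithm treats the blocks separately. For a nonnegative quantity $Z$ defined in every good block, we write
\[
\Eb Z=\frac1t\sum_{\text{good blocks}}\EE[Z\mid\text{the first sample}] .
\]

Let $\bar g$ be the function that equals the average of $g$ on each atom. Appendix~\ref{app:flat} proves the following.

\begin{lemma}\label{lem:flat}
$\sum_{B\text{ good}}\int_B|\bar g-f|\le\|g-f\|_1+O(\eps)$.
\end{lemma}

\section{Paper outline}\label{sec:outline}

\paragraph{Level 1: Cell masses (Section~\ref{sec:coarse}).}
The \emph{box} is the set of vectors $y$, indexed by the cells of a block, with $|y_c-1/M|\le\nu(M)$ for all $c$. In a good block, $(f_c)$ lies in the box.

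\begin{theorem}\label{thm:coarse}
From $O(k/\eps^2)$ further samples one can compute a vector $y$ in the box for each block, such that in good blocks
\[
\cn{y-g}\le\cn{f-g}+Z,\qquad Z\ge0,\quad \Eb Z=O(\eps).
\]
The same holds with any constant function in place of $g$. Once the samples have been assigned to cells, the expected time is $O(\eps^{-3/2})$ per block.
\end{theorem}

\paragraph{Level 2: Iterative merging (Section~\ref{sec:merging}).}
The second level uses no further samples.

\begin{theorem}\label{thm:merge}
Given $y$ in the box for a block $B$, one can compute in expected time $m\Lambda^{O(1)}$ a vector $u$ on its atoms with $u_B=\sum_cy_c$ and $\|u\|_B\le3$. In good blocks it satisfies
\[
\|u-g\|_B\le\cn{y-g}+\sum_{\text{cells }c}D_c(f-g)+Z,\qquad Z\ge0,\quad\Eb Z=O(\eps).
\]
\end{theorem}

\paragraph{Level 3: The merging oracle (Section~\ref{sec:oracle}).}
Each step of Level 2 is one call to the following routine.

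\begin{theorem}\label{thm:oracle}
Fix $r\ge2$ and a sufficiently large $L$. Let $P$ be a node with $|P|$ atoms, let $u$ be a vector on them, and let $w>0$. In expected time $O(|P|\log^r|P|)$ one can compute $u'$ with $u'_P=u_P$ and $\|u'-u\|_P=O(w)$, such that every polynomial $q$ of degree less than $r$ satisfies
\[
\|u'-q\|_P\le\sum_{\text{children }J}\max\bigl(\|u-q\|_J-w,\ |u_J-q_J|\bigr)+\tfrac12L^{\frac12-\frac1{9r}}\,w .
\]
The hidden constants depend only on $r$ and $L$.
\end{theorem}

We choose $L$ large enough for both $r=r'$ and $r=r''$.

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Levels 1 and 2 in every block. Let $h_0$ be the histogram with mass $u_x/t$ on each atom $x$, and output $h=(h_0)_+/\int(h_0)_+$.

Since $\cn{f-g}+\sum_cD_c(f-g)=\|f-g\|_B$, Theorems~\ref{thm:coarse} and~\ref{thm:merge} give
\[
\sum_{B\text{ good}}\int_B|h_0-\bar g|\le\|f-g\|_1+Z_1,\qquad Z_1\ge0,\quad\EE Z_1=O(\eps).
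\]
A bad block $B$ has $\int_B|h_0-f|\le3/t+\int_Bf$. As $\EE(\int_Bf)^2\le2/t^2$, the Cauchy--Schwarz inequality shows that the bad blocks contribute $O(\eps)$ in expectation.
By Lemma~\ref{lem:flat}, we conclude that $\EE(\|h_0-f\|_1-2\,\OPT)_+=O(\eps)$.

Next, either $h\le(h_0)_+$ everywhere or $h\ge h_0$ everywhere. Using $\|h-f\|_1=2\int(h-f)_+$ in the first case and $\|h-f\|_1=2\int(f-h)_+$ in the second, we get $\|h-f\|_1\le\|h_0-f\|_1+|\int h_0-1|$.
Theorem~\ref{thm:coarse}, applied to the constant $0$ and to a very large constant, gives $\Eb|u_B-f_B|=O(\eps)$. So $\EE|\int h_0-1|=O(\eps)$, and
\[
\EE\bigl(\|h-f\|_1-2\,\OPT\bigr)_+=O(\eps).
\]
Sorting the first sample and locating the others takes time $O(n\log n)$. Everything else takes expected time $t\eps^{-3/2}\Lambda^{O(1)}=O(n)$. We stop the algorithm at a large multiple of this bound, and apply Markov's inequality to the time and to the error.
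\end{proof}

\section{Learning the cell masses}\label{sec:coarse}

In this section all vectors are indexed by the $M$ cells of one block. Let $R=M\nu(M)=\Lambda\eps\sqrt M$. Two points of the box differ by at most $2R/M$ in each coordinate.

The algorithm starts at the center of the box and runs $\Lambda$ \emph{epochs}, numbered $s=\Lambda,\Lambda-1,\dots,1$. Epoch $s$ has $T=\lceil(d+1)M^2/s^2\rceil$ rounds. Each round uses $tH$ fresh samples, shared by all blocks, where $H=(\eps M)^{-2}$. Thus $HT\ge(d+1)/(s\eps)^2$, and all epochs together use $O(k/\eps^2)$ samples.

\begin{lemma}\label{lem:epoch}
Epoch $s$ turns a point $u$ of the box into a point $u'$ of the box such that, in good blocks,
\[
\cn{u'-g}\le\tfrac78\cn{u-g}+\tfrac18\cn{f-g}+Z_s,\qquad Z_s\ge0,\quad\Eb Z_s=O(s^2\eps).
\]
The same holds with a constant in place of $g$. The expected time per block is $O(\eps^{-1.45})$.
\end{lemma}

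Theorem~\ref{thm:coarse} follows with $Z=(7/8)^\Lambda R+\sum_s(7/8)^{s-1}Z_s$. The rest of the section proves the lemma.

\subsection{Labels}

At the start of the epoch, draw $\rho$ uniformly from $[\eps/M,2\eps/M]$. The \emph{label} of a real number $Y$ is
\[
\ell(Y)=\sign(Y)\cdot\#\{i\ge0:2^i\rho<|Y|\},
\]
and the label of a function $q$ at a cell $c$ is $\ell(q_c-u_c)$.
To each label we attach a continuous stand-in $\psi_\ell(\Delta)$ for $\sign(Y-\Delta)$.
For $\ell>0$, the function $\psi_\ell$ equals $1$ up to $2^{\ell-2}\rho$, equals $-1$ from $2^{\ell-1}\rho$ on, and is linear in between.
The function $\psi_0$ falls in the same way between $-\rho$ and $\rho$, and $\psi_{-\ell}(\Delta)=-\psi_\ell(-\Delta)$.
Let $b_0=0$, and let $b_\ell=2^{|\ell|-3}\rho\,|\psi_\ell-\sign\ell|$ for $\ell\ne0$.

\begin{lemma}\label{lem:point}
For all real $Y,\Delta,z$, with $\ell=\ell(Y)$,
\[
|Y-\Delta|-\tfrac78|Y|-\tfrac18|Y-z|\le\psi_\ell(\Delta)\,(z/8-\Delta)-b_\ell(\Delta)+2\rho .
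\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_\ell(\Delta)$. Since $|Y-z|\ge\psi\cdot(Y-z)$, it suffices to show that
\[
\bigl(|Y-\Delta|-|Y|+\psi\Delta\bigr)+\tfrac18(|Y|-\psi Y)\le2\rho-b_\ell(\Delta).
\]
If $\ell=0$, the first term is at most $|\Delta|+\psi\Delta\le\rho$ and the second is at most $\rho/4$.
Otherwise, assume by symmetry that $\ell>0$. Put $a=2^{\ell-1}\rho$ and $\psi=1-2\phi$. Then $a<Y\le2a$, and $\phi=0$ for $\Delta\le a/2$, and $\phi=1$ for $\Delta\ge a$.
The left side equals $-2\phi\min(\Delta,Y)+\phi Y/4$, which is at most $-\phi a/2=-b_\ell(\Delta)$.
\end{proof}

The term $b_\ell$ pays for ignoring large labels. Let $\psi^j_\ell=\psi_\ell$ if $|\ell|\le j$, and $\psi_\ell^j=\sign\ell$ otherwise. Then
\begin{equation}\label{eq:trunc}
|\psi_\ell-\psi^j_\ell|\le2^{2-j}b_\ell/\rho .
\end{equation}
If $\ell$ is the label of $q$ at $c$, then $\psi_\ell^j$ is determined by the outcomes of the $2j+2$ \emph{comparisons} $\pm(q_c-u_c)>2^i\rho$, $0\le i\le j$. For a polynomial $q$, each comparison is a halfspace in its coefficients.

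\subsection{The tests}\label{sec:tests}

We use the scales $j=1,\dots,j^*$, where $j^*=\lceil0.52\log_2M\rceil$. Put
\[
r_j=\min\bigl(d+1,\lceil1.25\Lambda/j\rceil\bigr),\qquad r_0=r_1,\qquad\eta_j=\eps\,2^{0.9j}/400 .
\]
Note that $r_j\le r_{j-1}\le2r_j$, and that $r_j\ge(d+1)/j$ by~\eqref{eq:smalld}.
Divide the cells into $\min(4^j,M)$ equal consecutive groups. A \emph{$j$-interval} is a union of consecutive groups.

For each $j$-interval $A$, sample $Cr_jj^22^j$ of its $(2j+2)|A|$ comparisons uniformly and independently, where $C$ is a large constant. Their outcomes form the \emph{signature} of a function.
For each signature attained by a polynomial of degree less than $r_j$, fix one such polynomial as its \emph{representative}.
By Fact~\ref{fact}(a,b), the following holds for any fixed polynomial $q$ of degree less than $r_j$:
\begin{equation}\label{eq:net}
\parbox{0.85\textwidth}{With probability at least $1-2^{-j}$, the polynomial $q$ and the representative of its signature agree on all $2j+2$ comparisons in all but a $2^{-j}$ fraction of the cells of $A$.}
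\end{equation}

A \emph{test} $e$ assigns a continuous function $e_c:\R\to[-2,2]$ to each cell. For a vector $\Delta$ we write $e(\Delta)=(e_c(\Delta_c))_c$.
The test $\Psi[j,A,q]$ assigns to each $c\in A$ the function $\psi^j_\ell$, where $\ell$ is the label at $c$ of the representative of the signature of $q$. It vanishes outside $A$. It vanishes everywhere if $j=0$, if $A$ is empty, or if there is no representative.
Let $\cE_j$ be the set of tests
\[
\mathbf 1_F\cdot\bigl(\Psi[j,A,q]-\Psi[j-1,A',q]\bigr),
\]
where $F$ and $A$ are $j$-intervals, $A'$ is a $(j-1)$-interval ($A$ and $A'$ may be empty), and $q$ is a polynomial of degree less than $r_{j-1}$. It is important that the same $q$ appears in both terms.

There are at most $\min(4^j,M)^6$ triples $(F,A,A')$. For each triple, Fact~\ref{fact}(b) bounds the number of pairs of signatures by $(C'j^22^j)^{r_{j-1}}$, where $C'$ is absolute. In particular,
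\begin{equation}\label{eq:entropy}
\ln|\cE_j|=O(jr_j).
\end{equation}
Moreover, $(C'j^22^j)^{r_{j-1}}\le\eps^{-1.4}$. Indeed, for $j$ above an absolute constant $j_0$ we have $C'j^22^j\le2^{1.1(j-1)}$ and $(j-1)r_{j-1}\le1.25\Lambda+j^*\le1.26\Lambda$. For $j\le j_0$ the bound follows from~\eqref{eq:smalld} when $c_0$ is small enough. This fixes $c_0$.

We list the attainable signatures, and pairs of signatures, by adding one comparison at a time and solving a linear program for each possible extension. (A slack variable handles strict inequalities.) By Fact~\ref{fact}(c), each program takes expected time $M\eps^{-o(1)}$. So all tests are built in expected time $M^8\eps^{-1.4-o(1)}$.

\subsection{The online algorithm}

Each test $e\in\cE_j$ has a score $S_e$, initially zero. Write $\eta_e=\eta_j$ and $\pi_e=1/|\cE_j|$. A round has three steps.
\begin{enumerate}
\item For each cell $c$, form the function $W_c=\sum_e\omega_ee_c$, where $\omega_e=\pi_e\exp(S_e)/(1+\pi_e\exp(S_e))$ and the sum is over the tests of all scales.
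\item Among the values $\Delta_c$ that keep $u+\Delta$ in the box, choose a zero of $W_c$. If there is none, choose the largest value if $W_c>0$, and the smallest if $W_c<0$.
\item Draw $tH$ samples, and let $H\fhat_c$ be the number that fall in $c$. Put $\hat\xi=(\fhat-u)/8-\Delta$, and add
$X_e=\eta_eH\bigl(\ip{e(\Delta)}{\hat\xi}-\eta_e\cn{e(\Delta)}/M\bigr)$ to each score $S_e$.
\end{enumerate}
The output of the epoch is $u'=u+\avg\Delta$, where $\avg$ is the average over the $T$ rounds.
Each $W_c$ is piecewise linear with $O(\Lambda)$ breakpoints. So the whole epoch takes expected time $M^9\eps^{-1.4-o(1)}=O(\eps^{-1.45})$.

\begin{lemma}\label{lem:potential}
In a good block, $\Phi=\sum_e\frac1{\eta_eHT}\ln(1+\pi_e\exp(S_e))$ is a supermartingale. Its initial value is $O(s^2\eps)$.
\end{lemma}

\begin{proof}
The initial value is at most $\sum_j1/(\eta_jHT)=O(s^2\eps)$.
Now fix a round and condition on the past. The vector $\xi=(f-u)/8-\Delta$ is the difference of the two points $u+(f-u)/8$ and $u+\Delta$ of the box. Hence $|\xi_c|\le2R/M$, and Step 2 ensures that $W_c(\Delta_c)\xi_c\le0$.

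Fix a test $e$. Put $\eta=\eta_e\le\eps M$, $v=\cn{e(\Delta)}/M\le2$, and $x=\eta H\ip{e(\Delta)}{\xi}$. Then $|x|\le2\eta HRv\le1/2$. Since $HR^2=\Lambda^2/M$, we also have $x^2\le H\eta^2v/2$.
Each sample falls in $c$ with probability $f_c/t$, and $f_c\le2/M$. Therefore
\[
\EE\exp\Bigl(\tfrac{\eta H}8\ip{e(\Delta)}{\fhat}\Bigr)
\le\exp\Bigl(H\sum_cf_c\bigl(\exp(\eta e_c(\Delta_c)/8)-1\bigr)\Bigr)
\le\exp\Bigl(\tfrac{\eta H}8\ip{e(\Delta)}{f}+\tfrac{H\eta^2v}{16}\Bigr).
\]
It follows that $\EE\exp(X_e)\le\exp(x-x^2)\le1+x$.
The logarithm belonging to $e$ grows by at most $\omega_e(\exp(X_e)-1)$. So the expected change of $\Phi$ is at most
\[
\frac1T\sum_e\omega_e\ip{e(\Delta)}{\xi}=\frac1T\sum_cW_c(\Delta_c)\xi_c\le0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:epoch}}

\paragraph{Approximations.}
Let $g^{(j)}$ be given by Lemma~\ref{lem:degree} with $r=r_j$ and $\delta=\eps M^{-2}=\eps^{1.008}$. If $r_j=d+1$ or $g$ is constant, take $g^{(j)}=g$ instead. In all cases $g^{(j)}$ has $O((k/r_j)2^{0.81j})$ pieces.
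Let $\cQ_j$ be the partition of the block by the breakpoints of $g^{(1)},\dots,g^{(j)}$, and let $k_j$ be its number of parts. Then
\begin{equation}\label{eq:parts}
\Eb k_j=O\Bigl(\frac{d+1}{r_j}\,2^{0.81j}\Bigr)=O(j2^{0.81j}).
\end{equation}

Let $\mathcal G$ be the event that every $g^{(j)}$ has the same label as $g$ in every cell of the block.
Over the choice of $\rho$, two numbers $Y,Y'$ get different labels with probability at most $4M|Y-Y'|/\eps$. Hence $\Eb\mathbf 1_{\neg\mathcal G}=O(\Lambda/M)$.
The inequality of the lemma always holds with $Z_s=2R$. We use this value when $\mathcal G$ fails, at an expected cost of $O(R\Lambda/M)=O(\eps)$.

\paragraph{The chain.}
For $Q\in\cQ_j$, let $A_Q$ be the largest $j$-interval inside $Q$, and let $q_Q$ be the polynomial that equals $g^{(j)}$ on $Q$. Put
\[
\Psi_j=\sum_{Q\in\cQ_j}\Psi[j,A_Q,q_Q],\qquad\Psi_0=0 .
\]
Let $v_j$ be the fraction of cells that lie in no $A_Q$, or in which $q_Q$ and its representative disagree on a comparison. Put $v_0=1$.
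At most $k_j$ groups lie in no $A_Q$, and $j2^{1.81j}\le M$ for $j\le j^*$. So~\eqref{eq:net} and~\eqref{eq:parts} give
\begin{equation}\label{eq:v}
\Eb v_j\le2^{1-j}+\Eb k_j/\min(4^j,M)=O(2^{-j}).
\end{equation}

On $\mathcal G$, the difference $\Psi_j-\Psi_{j-1}$ is a sum of at most $5k_j$ tests from $\cE_j$ with disjoint supports.
To see this, cut the block at the endpoints of the intervals $A_Q$ of both scales, and let $F$ be one of the resulting intervals.
Suppose that $F\subseteq A_Q\cap A_{Q'}$ with $Q\in\cQ_j$ and $Q'\in\cQ_{j-1}$. Then $Q\subseteq Q'$, so $q_{Q'}$ has the same labels as $q_Q$ on $A_Q$. Hence $q=q_{Q'}$ gives the required test. If $F$ is covered at only one of the two scales, take the other interval to be empty.

\paragraph{The error.}
Assume $\mathcal G$. In a given round, let $\Psi=(\psi_{\ell_c}(\Delta_c))_c$ and $\beta=\sum_cb_{\ell_c}(\Delta_c)$, where $\ell_c$ is the label of $g$ at $c$. Abbreviate $\Psi_j(\Delta)$ to $\Psi_j$. By~\eqref{eq:trunc},
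\begin{equation}\label{eq:dist}
\delta_j:=\cn{\Psi-\Psi_j}/M\le2v_j+2^{2-j}\beta/\eps\qquad(0\le j\le j^*).
\end{equation}
Apply Lemma~\ref{lem:point} with $Y=g_c-u_c$ and $z=f_c-u_c$. By convexity,
\begin{equation}\label{eq:start}
\cn{u'-g}-\tfrac78\cn{u-g}-\tfrac18\cn{f-g}\le\avg\bigl(\ip\Psi\xi-\beta\bigr)+4\eps .
\end{equation}
We split the inner product as
\[
\ip\Psi\xi=\ip{\Psi-\Psi_{j^*}}{\xi}+\tfrac18\ip{\Psi_{j^*}}{f-\fhat}+\sum_j\ip{\Psi_j-\Psi_{j-1}}{\hat\xi}.
\]
The first term is at most $2R\delta_{j^*}$. For the last, we sum the inequality $S_e\le\ln|\cE_j|+\ln(1+\pi_e\exp(S_e))$ over the tests in the chain, at the end of the epoch. This gives
\[
\avg\sum_j\ip{\Psi_j-\Psi_{j-1}}{\hat\xi}\le\Phi+\sum_j\Bigl(\frac{5k_j\ln|\cE_j|}{\eta_jHT}+\eta_j\avg(\delta_j+\delta_{j-1})\Bigr).
\]
Now substitute~\eqref{eq:dist}. The resulting multiples of $\avg\beta$ have total coefficient
\[
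\frac{12}{400}\sum_{j\ge1}2^{-0.1j}+\frac{8R2^{-j^*}}\eps\le\frac12+8\Lambda M^{-0.02}\le1,
\]
so the term $-\beta$ in~\eqref{eq:start} cancels them. On $\mathcal G$ we may therefore take
\[
Z_s=4\eps+\Phi+4Rv_{j^*}+\bigl|\avg\ip{\Psi_{j^*}}{f-\fhat}\bigr|+\sum_j\Bigl(\frac{5k_j\ln|\cE_j|}{\eta_jHT}+2\eta_j(v_j+v_{j-1})\Bigr).
\]
Lemma~\ref{lem:potential} bounds $\Eb\Phi$, and~\eqref{eq:v} gives $\Eb Rv_{j^*}=O(\eps)$.
The fourth term is an average of $T$ martingale differences of variance at most $2/H$, so its expectation is $O(s\eps)$.
By~\eqref{eq:entropy}, \eqref{eq:parts} and~\eqref{eq:v}, the $j$-th summand contributes $O(s^2\eps\,j2^{-0.09j}+\eps2^{-0.1j})$. Hence $\Eb Z_s=O(s^2\eps)$.\qed

\section{Iterative merging algorithm}\label{sec:merging}

We now prove Theorem~\ref{thm:merge}. Let $\kappa=1/(9r')$, and give layer $K$ the tolerance
\[
w_K=\Lambda\,\nu(K)\Bigl(\frac{\max(K,\sqrt M)}{M}\Bigr)^{\kappa}.
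\]
Thus $w_{K/L}=L^{1/2-\kappa}w_K$ for $K>\sqrt M$, and $w_{K/L}=L^{1/2}w_K$ for $K\le\sqrt M$.

\paragraph{The algorithm.}
Extend $y$ to the atoms by dividing each $y_c$ equally among the atoms of $c$, and start from $u=y$.
For $K=m,m/L,\dots,L$, call the oracle of Theorem~\ref{thm:oracle} on every node of layer $K/L$ with $w=w_K$, and replace $u$ on that node by the result. Use $r=r'$ if $K>\sqrt M$, and $r=r''$ otherwise.
The lower degree gives a larger gain per layer. The higher degree is needed near the root, where each breakpoint of the competitor is costly.

The expected time is $m\Lambda^{O(1)}$. Each call preserves the mass of its node. The total change to $u$ is $O(\sum_KKw_K)=O(mw_m)\le1$, so $\|u\|_B\le3$.

\paragraph{The analysis.}
Fix a good block. For any function $q$ and any node $J$ contained in a cell, define
\[
V_J(q)=|y_J-q_J|+D_J(f-q).
\]
For a larger node, let $V_J(q)$ be the sum of $V_c(q)$ over its cells. We must compare $\|u-g\|_B$ with $V_B(g)$.
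Clearly $V_J(q)\ge|y_J-q_J|$. Also, if the children $J$ of $P$ lie in layer $K$, then
\begin{equation}\label{eq:super}
\sum_JV_J(q)\le V_P(q)+w_K .
\end{equation}
For $K\le M$ this is immediate. For $K>M$ we have $|y_J-f_J|\le(M/K)\nu(M)+\nu(K)\le2\nu(K)$. Since $V_J(q)$ is within $|y_J-f_J|$ of $\|f-q\|_J$, and likewise for $P$, the error is at most $4L\nu(K)\le w_K$.

For a node $J$ in layer $K$, define its \emph{excess}
\[
E_J(q)=\bigl(\|u-q\|_J-V_J(q)-w_K\bigr)_+,
\]
where $u$ is the vector just after the call on $J$, or $u=y$ if $J$ is an atom. Atoms have excess zero, and $|E_J(q)-E_J(\tilde q)|\le4\|q-\tilde q\|_J$.

\begin{lemma}\label{lem:step}
Suppose the children $J$ of $P$ lie in layer $K$. Then $E_P(q)\le\sum_JE_J(q)+O(w_K)$. If $q$ equals a polynomial of degree less than $r$ on $P$, where $r$ is the value used in the call on $P$, then $E_P(q)\le\sum_JE_J(q)$.
\end{lemma}

\begin{proof}
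The first claim follows from~\eqref{eq:super}, because the call moves $u$ by $O(w_K)$.
For the second, note that $u_J=y_J$ before the call. So the maximum in Theorem~\ref{thm:oracle} is at most $V_J(q)+E_J(q)$. After the call we therefore have
\[
\|u-q\|_P\le V_P(q)+w_K+\sum_JE_J(q)+\tfrac12w_{K/L},
\]
and $w_K\le\frac12w_{K/L}$.
\end{proof}

Let $k'$ and $k''$ be the numbers of breakpoints of $g'$ and $g''$ in the block. Each breakpoint lies inside at most one node per layer, and the tolerances grow geometrically.
Apply Lemma~\ref{lem:step} to $g'$ up to layer $\sqrt M$, and to $g''$ from there to the root. Switching from $g'$ to $g''$, and finally to $g$, we get
\[
\|u-g\|_B-V_B(g)\le w_1+E_B(g)=O\bigl(k'w_{\sqrt M}+(k''+1)w_1+\|g-g'\|_B+\|g-g''\|_B\bigr).
\]
Now $\Eb k'=O(\Lambda\eps^{-1/2000})$ and $w_{\sqrt M}\le\Lambda^2\eps^{1+1/1000}$.
Likewise $\Eb k''=O(\Lambda\eps^{-1/r''})$ and $w_1=\Lambda^2\eps^{1+\kappa/500}$, where $\kappa/500=1/(9\cdot10^6)>1/r''$.
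So every term contributes $O(\eps)$ under $\overline{\EE}$. This proves Theorem~\ref{thm:merge}.\qed

\section{The merging oracle}\label{sec:oracle}

Throughout this section, $J$ ranges over the $L$ children of $P$, all polynomials have degree less than $r$, and constants may depend on $r$ and $L$.
We use two consequences of the fact that a nonzero polynomial has fewer than $r$ roots. It has a strict constant sign on the interior of all but at most $r-1$ children. Its integrals over consecutive atoms change sign fewer than $r$ times.

We first bound the number of crossings of a median. We then compute a small envelope in which to search for $u'-u$, and finally solve a game of constant size.

\subsection{Crossings of the median}

\begin{lemma}\label{lem:level}
Consider a sequence of orderings of $N\ge2L$ items, with $N$ even, in which each pair changes its relative order at most $r$ times. Divide the sequence into $L$ consecutive segments.
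Say that an item \emph{crosses} in a segment if it appears there both in the upper half and in the lower half. Then the average item crosses in at most $6rL^{1/2-1/(8r)}$ segments.
\end{lemma}

\begin{proof}
Pass from each ordering to the next by adjacent transpositions, swapping only pairs whose order changes. Let \emph{band $i$} consist of the middle $2i$ positions, and let $a_i$ be the number of transpositions inside it.
We bound $a_i$ as in~\cite{Chan05}. For $i<N/2$, items enter band $i$ at most $a_{i+1}-a_i$ times. So at most $2i^2+2i(a_{i+1}-a_i)$ pairs are ever in the band together, and $a_i$ is at most $r$ times this number. Rearranging,
\[
a_{i+1}+(i+1)^2\ge\Bigl(1+\frac1{2ri}\Bigr)(a_i+i^2)\ge\Bigl(\frac{i+1}i\Bigr)^{1/(2r)}(a_i+i^2).
\]
Since $a_{N/2}+N^2/4\le rN^2$, we obtain $a_i\le rN^2\theta^{1/(2r)}$, where $\theta=2i/N$.

An item that starts a segment outside band $i$ and crosses in that segment takes part in at least $i$ transpositions inside the band. So the total number of crossings is at most
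\[
2iL+2a_i/i\le N\bigl(\theta L+4r\theta^{1/(2r)-1}\bigr).
\]
Choose $i$ so that $\theta$ lies between $L^{-1/2-1/(8r)}$ and twice this value.
\end{proof}

\subsection{The envelope}

Write $\alpha_J(p)=\|(u-p)_+\|_J$.

\begin{lemma}\label{lem:cut}
For every set $\cT$ of $r$ children there is a polynomial $p_\cT$ with $\alpha_J(p_\cT)=w$ for all $J\in\cT$. It can be found in expected time $O(|P|\log^r|P|)$.
\end{lemma}

\begin{proof}
We solve a more general problem. Each $J\in\cT$ carries either the \emph{curved} constraint $\alpha_J(p)=w$, or a \emph{linear} constraint that prescribes $\sum_{x\in S}p_x$ for a nonempty set $S$ of atoms of $J$.
If two polynomials satisfy the constraint on $J$, their difference cannot have a strict constant sign on $J$. So there is at most one solution. If all constraints are linear, they therefore form a nonsingular system. We proceed by induction on the number of curved constraints.

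Fix a child $J$ with a curved constraint, and consider the polynomials that satisfy the other $r-1$ constraints. The difference of any two of them has a strict constant sign on $J$. So they are totally ordered, and $\alpha_J$ is nonincreasing in this order.
By induction, for each atom $x$ of $J$ there is one of them, $p^x$, with $p^x_x=u_x$. Note that $p_x<u_x$ if and only if $p<p^x$.

Let $S=\{x:\alpha_J(p^x)<w\}$. This set is nonempty, because the largest $p^x$ has $\alpha_J(p^x)=0$. By induction, one of our polynomials $p$ satisfies $\sigma(p)=w$, where $\sigma(p)=\sum_{x\in S}(u_x-p_x)$ is strictly decreasing in the order.
For $x\in S$ we have $\sigma(p^x)\le\alpha_J(p^x)<w$, and hence $p<p^x$.
If some atom is outside $S$, let $z$ be such an atom with the largest $p^z$. Then $\sigma(p^z)=\alpha_J(p^z)\ge w$, and hence $p\ge p^z$.
Thus $u_x>p_x$ exactly for $x\in S$, and $\alpha_J(p)=w$.

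We find $S$ by randomized binary search. Pick a random undecided atom $x$ and compute $p^x$ recursively. One pass over $J$ then evaluates $\alpha_J(p^x)$ and compares every $p^z$ with $p^x$, through the sign of $u_z-p^x_z$. The expected number of recursive calls is $O(\log|P|)$.
\end{proof}

By symmetry, we can also compute $p'_\cT$ with $\|(p'_\cT-u)_+\|_J=w$ for all $J\in\cT$. For an atom $x$ of $J$, define the \emph{envelope}
\[
\tau_x=\max_{\cT\ni J}\ \max\bigl(0,\ (u-p_\cT)_x,\ (p'_\cT-u)_x\bigr).
\]
Then $\|\tau\|_P=O(w)$. For a polynomial $q$, let $z^q$ be the vector $q-u$ with each coordinate clipped to $[-\tau_x,\tau_x]$.

\begin{lemma}\label{lem:envelope}
For every polynomial $q$, all but at most $2r$ children satisfy $D_J(z^q)\ge\min(w,D_J(q-u))$.
\end{lemma}

\begin{proof}
It suffices to show that $\|z^q_-\|_J\ge\min(w,\alpha_J(q))$ for all but $r-1$ children, since the positive parts are symmetric.
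Every set $\cT$ of $r$ children contains some $J$ on which $q\ge p_\cT$ or $q\le p_\cT$.
In the first case $(u-q)_+\le\tau$ on $J$, so $\|z^q_-\|_J=\alpha_J(q)$. In the second case $z^q_-\ge(u-p_\cT)_+$ on $J$, so $\|z_-^q\|_J\ge w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

\paragraph{A net.}
Let $\zeta=w/(2|P|)$. In the space of polynomials, consider the hyperplanes $q_x-u_x=i\zeta$, for all atoms $x$ and integers $i$ with $|i\zeta|\le\tau_x$. There are $O(|P|)$ of them.
By Fact~\ref{fact}(d), we can cover the space by $O(1)$ simplices, such that the interior of each meets at most $|P|$ hyperplanes. Let $\mathcal N$ contain one interior point of each simplex.
Every $q$ is strictly separated from some $q'\in\mathcal N$ by at most $|P|$ hyperplanes, and then $\|z^q-z^{q'}\|_P\le2|P|\zeta=w$.

\paragraph{A game.}
For a vector $\Delta$ with $|\Delta|\le\tau$ coordinatewise, put
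\[
\Gamma(\Delta,q)=\|\Delta-z^q\|_P-\|z^q\|_P+\sum_J\min(w,D_J(z^q)).
\]
This function is convex in $\Delta$, is $4$-Lipschitz in $z^q$, and has magnitude $O(w)$.
For a distribution $\lambda$ on $\mathcal N$, the mean $\EE_{q\sim\lambda}\Gamma(\Delta,q)$ is minimized by a coordinatewise weighted median of the vectors $z^q$. We claim that the minimum is at most $Gw$, where $G=6rL^{1/2-1/(8r)}$.

By continuity, we may assume that $\lambda$ is uniform on a list $q^1,\dots,q^N$, with $N\ge2L$ even. At each atom $x$, order the list by the values $q^i_x$, breaking ties by the index. This is the order obtained by adding distinct tiny constants to the polynomials, so each pair changes order fewer than $r$ times.
Let $s^i_x=1$ if $q^i$ is in the upper half at $x$, and $s^i_x=-1$ otherwise. Write $z^i=z^{q^i}$.
Clipping is monotone, so a median $\Delta$ satisfies $\sum_i|\Delta_x-z^i_x|=\sum_is^i_xz^i_x$. Therefore
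\[
\sum_i\Gamma(\Delta,q^i)=\sum_i\sum_J\Bigl(\sum_{x\subseteq J}s^i_xz^i_x-\|z^i\|_J+\min(w,D_J(z^i))\Bigr).
\]
Each bracket is at most $w$. If $s^i$ is constant on $J$, the inner sum is at most $|z^i_J|$, and the bracket is at most $0$. The claim now follows from Lemma~\ref{lem:level}.

Run multiplicative weights on $\mathcal N$, answering each distribution with its median. By the standard regret bound~\cite{AHK12} and convexity, the average $\Delta$ of the first $O(1)$ answers satisfies $\Gamma(\Delta,q)\le(G+1)w$ for all $q\in\mathcal N$. This takes time $O(|P|)$. It follows that $\Gamma(\Delta,q)\le(G+5)w$ for every polynomial $q$.

\paragraph{The output.}
Since $|\Delta|\le\tau$, we have $\|\Delta-z^q\|_P-\|z^q\|_P=\|u+\Delta-q\|_P-\|u-q\|_P$. By Lemma~\ref{lem:envelope},
\[
\|u+\Delta-q\|_P\le\sum_J\bigl(\|u-q\|_J-\min(w,D_J(q-u))\bigr)+(G+5+2r)w .
\]
Each summand equals the maximum in the statement of the theorem.
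Taking for $q$ a very large positive or negative constant shows that $|\Delta_P|\le(G+5+2r)w$.
Let $u'$ be $u+\Delta$ with $\Delta_P$ subtracted from one coordinate. This restores the mass and at most doubles the additive term.
Finally, $2(G+5+2r)\le\frac12L^{1/2-1/(9r)}$ when $L$ is large.\qed

\section{Applications}\label{sec:apps}

Suppose that every member of a family $\mathcal C$ is within $\eps$ of $\cP_{t,d}$, and let $\OPT_{\mathcal C}(f)$ be the distance from $f$ to $\mathcal C$. Then $\OPT_{t,d}(f)\le\OPT_{\mathcal C}(f)+\eps$, so Theorem~\ref{thm:main} learns $\mathcal C$ with the factor $2$.
The approximation results collected in~\cite[Section~7]{ADLS17}, together with the truncation of the real line described there, give for example the following.

\begin{corollary}
Error $2\cdot\OPT_{\mathcal C}(f)+\eps$ can be achieved with probability $9/10$, from $n$ samples and in time $O(n\log n)$, where
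\begin{enumerate}
\item[(a)] $n=O(q/\eps^{5/2})$ for mixtures of $q$ log-concave densities;
\item[(b)] $n=O(q\log(1/\eps)/\eps^2)$ for mixtures of $q$ Gaussian, Poisson, or Binomial distributions.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{AACSSZ26}\small
\bibitem[AACSSZ26]{AACSSZ26} A.~Aamand, M.~Aliakbarpour, J.~Y. Chen, S.~Silwal, R.~Stevens, and L.-Y. Zou. A good way to find good hypotheses. arXiv:2612.03066, 2026.
\bibitem[ADLS17]{ADLS17} J.~Acharya, I.~Diakonikolas, J.~Li, and L.~Schmidt. Sample-optimal density estimation in nearly-linear time. In \emph{SODA}, 2017. arXiv:1506.00671.
\bibitem[AHK12]{AHK12} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8, 2012.
\bibitem[BBEKM21]{BBEKM21} O.~Bousquet, M.~Braverman, K.~Efremenko, G.~Kol, and S.~Moran. Statistically near-optimal hypothesis selection. In \emph{FOCS}, 2021.
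\bibitem[BEHW89]{BEHW89} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36, 1989.
\bibitem[BHJ08]{BHJ08} I.~B\'ar\'any, A.~Hubard, and J.~Jer\'onimo. Slicing convex sets and measures by a hyperplane. \emph{Discrete Comput. Geom.}, 39, 2008.
\bibitem[BKM19]{BKM19} O.~Bousquet, D.~Kane, and S.~Moran. The optimal approximation factor in density estimation. In \emph{COLT}, 2019.
\bibitem[CDSS14a]{CDSS14} S.-O. Chan, I.~Diakonikolas, R.~Servedio, and X.~Sun. Efficient density estimation via piecewise polynomial approximation. In \emph{STOC}, 2014.
\bibitem[CDSS14b]{CDSS14b} S.-O. Chan, I.~Diakonikolas, R.~Servedio, and X.~Sun. Near-optimal density estimation in near-linear time using variable-width histograms. In \emph{NIPS}, 2014.
\bibitem[Cha93]{Cha93} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.}, 9, 1993.
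\bibitem[Cha05]{Chan05} T.~M. Chan. On levels in arrangements of curves, II: a simple inequality and its consequences. \emph{Discrete Comput. Geom.}, 34, 2005.
\bibitem[CL99]{CL99} N.~Cesa-Bianchi and G.~Lugosi. On prediction of individual sequences. \emph{Ann. Statist.}, 27, 1999.
\bibitem[Cla95]{Cla95} K.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42, 1995.
\bibitem[CMS07]{CMS07} N.~Cesa-Bianchi, Y.~Mansour, and G.~Stoltz. Improved second-order bounds for prediction with expert advice. \emph{Machine Learning}, 66, 2007.
\bibitem[DL01]{DL01} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem[GG15]{GG15} P.~Gaillard and S.~Gerchinovitz. A chaining algorithm for online nonparametric regression. In \emph{COLT}, 2015.
\bibitem[HJOR22]{HJOR22} Y.~Hao, A.~Jain, A.~Orlitsky, and V.~Ravindrakumar. TURF: a two-factor, universal, robust, fast distribution learning algorithm. In \emph{ICML}, 2022. arXiv:2202.07172.
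\bibitem[KST26]{KST26} S.~Kale, A.~Shaeiri, and K.~Talwar. Statistically optimal and near linear time hypothesis selection. arXiv:2611.30003, 2026.
\bibitem[MSW96]{MSW96} J.~Matou\v{s}ek, M.~Sharir, and E.~Welzl. A subexponential bound for linear programming. \emph{Algorithmica}, 16, 1996.
\bibitem[SZ08]{SZ08} W.~Steiger and J.~Zhao. Generalized ham-sandwich cuts for well separated point sets. In \emph{CCCG}, 2008.
\bibitem[VTS05]{VTS05} V.~Vovk, A.~Takemura, and G.~Shafer. Defensive forecasting. In \emph{AISTATS}, 2005.
\end{thebibliography}

\appendix

\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:degree}}\label{app:degree}

It suffices to treat one polynomial $g$ on $[-1,1]$. Let $s=\lceil(d+1)/r\rceil$, and let $A_1,\dots,A_s$ be the intervals between consecutive points $\cos(\pi i/s)$.
With $\theta_i=\pi(i-\frac12)/s$, the length of $A_i$ is $l_i=\Theta(\sin\theta_i/s)$, and $\sin\theta_i\ge1/s$.
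Let $G_i$ be the maximum of $|g|$ over the complex points within distance $l_i$ of $A_i$. We claim that
\begin{equation}\label{eq:sup}
\sum_il_iG_i\le e^{O(r)}\|g\|_1 .
\end{equation}

Let $U_i$ be the set of complex points within $2l_i$ of $A_i$. By the mean value inequality, $l_iG_i\le l_i^{-1}\iint_{U_i}|g|$.
Write a point of $U_i$ as $\cos z$ with $0\le\operatorname{Re}z\le\pi$. Then
\[
3l_i\ge|\cos z-\cos\theta_i|=2\,\Bigl|\sin\frac{z+\theta_i}2\Bigr|\,\Bigl|\sin\frac{z-\theta_i}2\Bigr|\ge\sin\theta_i\cdot\frac{|z-\theta_i|}\pi .
\]
So $|z-\theta_i|=O(1/s)$ and $|\sin z|=O(sl_i)$. In particular, the preimages of the sets $U_i$ have bounded overlap. The change of variables has Jacobian $|\sin z|^2$, so with $F(z)=g(\cos z)\sin z$,
\[
\sum_il_iG_i\le O(s)\int_{|y|\le O(1/s)}\int_0^\pi|F(x+\mathrm iy)|\,dx\,dy .
\]
The function $F$ is a trigonometric polynomial of degree at most $d+1$. By the monotonicity of the integral means of a polynomial on circles,
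$\int_0^{2\pi}|F(x+\mathrm iy)|\,dx\le e^{(d+1)|y|}\int_0^{2\pi}|F(x)|\,dx=2e^{(d+1)|y|}\|g\|_1$. This proves~\eqref{eq:sup}.

Split each $A_i$ into $K$ equal parts. On each part, let $\tilde g$ be the Taylor polynomial of $g$ of degree $r-1$ at its midpoint. Cauchy's estimates give $|g-\tilde g|\le2(2K)^{-r}G_i$ on $A_i$. Hence, for a suitable $K=O(\delta^{-1/r})$,
\begin{equation}\label{eq:supapprox}
\sum_il_i\sup_{A_i}|g-\tilde g|\le\delta\|g\|_1,
\end{equation}
and $\tilde g$ has $sK$ pieces.\qed

\subsection{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

Averaging contracts the $L_1$-norm. So at a cost of $O(\eps)$ we may replace $g$ by $g'$, and assume that $g$ has bounded degree and $O(t\Lambda\eps^{-1/2000})$ pieces.
For an atom $x$ of a good block, let $\mathrm{loss}(x)=\int_x(|\bar g-f|-|g-f|)$, and note that $\int_xf\le2/(tm)$.
We always have $\mathrm{loss}(x)\le2\int_xf$. We use this bound for the atoms that contain a breakpoint.

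Let $x$ lie inside a piece $A$ on which $g\not\equiv0$. If $\bar g<0$ on $x$, then $\mathrm{loss}(x)\le0$. Otherwise, put $\gamma=\eps\sup_A|g|$, and let $\omega_x$ be the oscillation of $\ln\max(g,\gamma)$ on $x$.
On $x$ we have $g\le e^{\omega_x}(\bar g+\gamma)$, and hence $\min(f,g)-\bar g\le\omega_xf+\gamma$. Therefore
\[
\mathrm{loss}(x)=2\int_x\bigl(\min(f,g)-\min(f,\bar g)\bigr)\le2\int_x\bigl(\min(f,g)-\bar g\bigr)_+\le2\int_x(\omega_xf+\gamma).
\]
Since the degree is bounded, $\sum_{x\subseteq A}\omega_x=O(\Lambda)$, and $\gamma|A|=O(\eps\int_A|g|)$ by the equivalence of norms. The total loss is thus $O(\Lambda^2\eps^{-1/2000}/m+\eps)=O(\eps)$.\qed

\subsection{Optimality of the sample size}\label{app:lower}

For completeness, we show that $\Omega(k/\eps^2)$ samples are needed on an interval when $k$ and $1/\eps$ exceed an absolute constant. A bound that is weaker by $\poly\log(d+2)$ appears in~\cite{CDSS14}.
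We reduce from learning a distribution $p$ on $\Theta(k)$ points, which is well known to need $\Omega(k/\eps^2)$ samples.

We need $\Theta(k)$ densities $\phi_i$ whose mixtures lie in $\cP_{t,d}$, and disjoint intervals such that $\phi_i$ has mass at least $0.9$ on the $i$-th interval. For bounded $d$, take the uniform densities on $t$ pieces.
For large $d$, rescale each piece to $[-1,1]$. Let $T_a$ be the Chebyshev polynomial whose degree $a$ is the largest odd number at most $d/2$.
We have $|T_a(y)/y|\le\min(a,1/|y|)$ on $[-1,1]$, and $|T_a(y)/y|=\Omega(a)$ for $|y|\le1/a$. So we may take $\phi_i(x)$ proportional to $\bigl(T_a(\frac{x-x_i}2)/(x-x_i)\bigr)^2$ on the piece, with centers $x_i\in[-\frac12,\frac12]$ spaced a large multiple of $1/d$ apart.

Samples from $p$ yield samples from $\sum_ip_i\phi_i$, and $\|\sum_i(p_i-p_i')\phi_i\|_1\ge0.8\|p-p'\|_1$. So learning the mixture to error $\eps$ determines $p$ to error $O(\eps)$.

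\section{The discrete domain}\label{app:discrete}

View a function $q$ on $[N]$ as the step function $q(\lceil z\rceil)$ on $(0,N]$, and spread each sample uniformly over its unit interval.
We run the same algorithm, computing integrals of monomials from the formulas for power sums. At the end we integrate $h$ over the unit intervals. This does not increase the error and at most doubles the number of bins.
Section~\ref{sec:coarse} uses only Lemma~\ref{lem:degree} and the linearity of $q_c$ in the coefficients of $q$. Three points need to be checked.

\paragraph{Lemma~\ref{lem:degree}.}
Consider a single piece $\{1,\dots,N'\}$, and let $\Sigma=\sum_i|g(i)|$. Let $W=C_1(d+1)$ for a large constant $C_1$.
Any $O(W)$ consecutive values are represented exactly by $O((d+1)/r)$ pieces. So we may assume that $N'\ge10W$, and it remains to approximate $g$ at the integers of $A=[2W,N'-2W]$.
Regard $g$ as an ordinary polynomial. We claim that $\int_A|g|=O(\Sigma)$.

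For a non-integer $x\in A$, apply the residue theorem to
\[
\frac{g(z)\,\chi(z-x)\sin\pi x}{(z-x)\sin\pi z},\qquad\text{where }\chi(z)=e^{-z^2/W}\,\frac{\sin z}z .
\]
Use the rectangle with horizontal sides $\operatorname{Im}z=\pm W$, and with vertical sides at half-integers whose distance from $x$ lies in $[W,W+1]$.
On this contour $|\chi(z-x)/\sin\pi z|=O(e^{-W})$. Expanding $g$ in the Legendre polynomials of $A$ shows that $|g|\le e^{O(d+1)}|A|^{-1}\int_A|g|$ on the contour, with a constant independent of $C_1$. For large $C_1$ we obtain
\[
|g(x)|\le O(1)\sum_{i=1}^{N'}\frac{|g(i)|}{1+(x-i)^2}+\frac1{2|A|}\int_A|g| .
\]
Integrating over $A$ proves the claim.

Now apply~\eqref{eq:supapprox} on $A$, with $\delta$ divided by a constant. An interval $A_i$ of length $l_i\ge1$ contains at most $2l_i$ integers. A shorter one contains at most one, and there we make $\tilde g$ exact. The resulting $\ell_1$-error is at most $\delta\Sigma$.

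\paragraph{Lemma~\ref{lem:flat}.}
The proof needs $|A|\max_A|g|=O(\sum_A|g|)$ for a polynomial of bounded degree on an interval $A$ of integers. This is trivial for bounded $|A|$, and follows from the continuous inequality by Riemann sums for large $|A|$.

\paragraph{The oracle.}
Several children may now share one integer, which would break the root counting in Section~\ref{sec:oracle}.
In Sections~\ref{sec:merging} and~\ref{sec:oracle} we therefore read a polynomial as $q(\lceil z\rceil+\theta z)$, where $\theta=\eps N^{-C_2}$ for a large constant $C_2$. The argument of $q$ is strictly increasing in $z$, so both properties stated at the start of Section~\ref{sec:oracle} hold.
By Lagrange interpolation, the pieces of $g'$ and $g''$ can be taken to have coefficients of size $N^{O(1)}$. The change thus moves these functions by $O(\eps)$ in $L_1$, which the analysis of Section~\ref{sec:merging} absorbs.

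This completes the proof of Theorem~\ref{thm:main} for $I=[N]$.

\end{document}
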